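\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bilip}{\operatorname{bilip}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{Bilipschitz Extension from Separated Nets by Two Shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, elementary proofs of the two theorems by which Dymond and Kaluža characterise the bilipschitz extension problem for Euclidean separated nets. Both of their bounds improve, and in the second the exponents become independent of the dimension. The main step is an explicit formula, built from two integer shears, which extends any injection of bounded displacement between subsets of $\Z^d$, $d\geq2$, to a bilipschitz mapping of $\R^d$.
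\end{abstract}

\section{Introduction}

This article concerns a question asked in 2003 by Alestalo, Trotsenko and Väisälä~\cite[4.4(ii)]{ATV}: for $d\geq 2$, can each bilipschitz mapping from $\Z^d$, or from any separated net of $\R^d$, into $\R^d$ be extended to a bilipschitz mapping of $\R^d$? Dymond and Kaluža~\cite{DK} showed that the two versions of the question are equivalent, and that a mapping of the lattice extends as soon as it has a suitable partial extension to a family of parallel hyperplanes. With these two theorems they obtained a positive answer in the plane~\cite{DK2}. Our aim is to derive both theorems, with better constants, from one elementary fact: the identity plus a $\frac12$-Lipschitz mapping is a bilipschitz bijection.

Lebedeva~\cite[Theorem~14.1]{Leb} has recently answered the question positively for all $d\geq2$. She first finds a bilipschitz homeomorphism at bounded distance from the given mapping, using compactness and the deformation theory of Sullivan, Tukia and Väisälä (see~\cite{TV}), and then corrects its values on the net. For $d\geq 2$ the qualitative parts of the theorems below follow from her result, but that route passes through much deeper theory. We neither use nor reprove her theorem.

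A task common to these works is to move infinitely many points, each by a bounded distance, with one bilipschitz mapping. Navas~\cite{Navas} did this for separated nets at bounded displacement from $\Z^d$. He puts the segments along which the points travel in general position and pushes along thin tubes, adding half twists at the crossings when $d=2$. Dymond and Kaluža~\cite[Sections~3 and~5]{DK} work inside a slab, where they perform five rounds of swaps in disjoint tubes, kept apart by a volume count and a graph colouring. Lebedeva's correction step is another statement of this kind~\cite[Lemma~14.3]{Leb}; we have not seen its proof. Thus we claim no novelty for the possibility of moving the points. Our contribution is to do it by a formula, the same in every dimension, which needs no tubes, general position, counting or colouring.

\subsection*{Main Results}

The first result is \cite[Theorem~1.1]{DK} with a smaller, scale invariant bound.

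\begin{thm}\label{thm:nets}
For each $d\in\N$ the following two statements are equivalent.
\begin{enumerate}[(i)]
\item Each bilipschitz $f\colon\Z^d\to\R^d$ has a bilipschitz extension $F\colon\R^d\to\R^d$.
\item Each bilipschitz $f\colon A\to\R^d$, defined on any separated net $A$ of $\R^d$, has a bilipschitz extension $F\colon\R^d\to\R^d$.
\end{enumerate}
Moreover, suppose that in (i) one can always achieve $\bilip(F)\leq C_d(\bilip(f))$, where $C_d\colon[1,\infty)\to[1,\infty)$ is monotone increasing. Then in (ii), for an $r$-separated $R$-net $A$, one can achieve
\[
\bilip(F)\leq 2\,C_d\Bigl(64\sqrt d\,\frac Rr\,\bilip(f)\Bigr).
\]
\end{thm}

The bound in~\cite{DK} is $K\cdot C_d\bigl(24\sqrt d\,R^2K^3\bilip(f)\bigr)$ with $K=16\max\{3d/r,1\}$. It follows from ours: since $R\geq r/2$, we have $K\geq16$ and $KR\geq 48R/r\geq 24$, whence $24R^2K^3\geq 64R/r$.

The second result is \cite[Theorem~1.2]{DK}, again with a smaller bound. For $T\in\N$ and $k\in\Z$ put
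\[
\mathcal H_T:=\R^{d-1}\times\bigl(T\Z+\tfrac12\bigr),\qquad
S_{T,k}:=\R^{d-1}\times\bigl[(k-1)T+\tfrac12,\,kT+\tfrac12\bigr].
\]

\begin{thm}\label{thm:hyperplanes}
For $d\geq2$ and a bilipschitz mapping $f\colon\Z^d\to\R^d$ the following two statements are equivalent.
\begin{enumerate}[(i)]
\item The mapping $f$ has a bilipschitz extension $F\colon\R^d\to\R^d$.
\item For some $T\in\N$ and some bilipschitz $G\colon\R^d\to\R^d$, the mapping $\wt F\colon\Z^d\cup\mathcal H_T\to\R^d$ equal to $f$ on $\Z^d$ and to $G$ on $\mathcal H_T$ is bilipschitz, and
\begin{equation}\label{eq:slabs}
f(\Z^d\cap S_{T,k})\subseteq G(S_{T,k})\qquad\text{for all }k\in\Z.
\end{equation}
\end{enumerate}
Moreover, if (ii) holds with $\bilip(\wt F)\leq M_1$ and $\bilip(G)\leq M_2$, then in (i) one can achieve
\[
\bilip(F)\leq 10^7d^{5/2}M_1^{10}M_2^{11}T^5.
\]
\end{thm}

As $10^7d^{5/2}\leq d^{27}$, this implies the bound $d^{125d}M_1^{26d}M_2^{27d}T^{15d}$ of~\cite{DK}. The remaining main result of that paper, \cite[Theorem~1.5]{DK}, is a conditional application of Theorem~\ref{thm:hyperplanes}, which we do not revisit.

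\subsection*{Strategy for the proofs}

For Theorem~\ref{thm:nets} we keep the plan of~\cite[Section~4]{DK}: move the net into the lattice, then send each unused lattice point close to the image of a nearby point of the net. Each step becomes a single formula. A small perturbation of the identity replaces the swapping mappings in the first, and a contraction replaces the counting argument in the second.

Theorem~\ref{thm:hyperplanes} rests on the following statement, proved in Section~\ref{sec:shears}.

\begin{thm}\label{thm:displacement}
Let $d\geq2$, $0<s\leq D$ and $X\subseteq\R^d$. Let $h\colon X\to\R^d$ be an injection such that $X$ and $h(X)$ are $s$-separated and $\norm{h(x)-x}\leq D$ for all $x\in X$. Then $h$ extends to a bijection $H\colon\R^d\to\R^d$ with
\[
\bilip(H)\leq 10^7d^{5/2}(D/s)^5.
\]
\end{thm}

The idea is easiest to see in the plane. After rounding, $X$ and $h(X)$ lie in $\Z^2$. Lattice points can be moved independently by vectors of length at most $\frac14$, simply by perturbing the identity. Now conjugate such a perturbation by the shear $(x_1,x_2)\mapsto(x_1+Nx_2,x_2)$, where $N$ is a large integer. The shear preserves the lattice, so the points still move independently, but they can now travel a long way in a nearly horizontal direction. A second shear gives long, nearly vertical moves. Moving $x$ in the first way and $h(x)$ in the second, we make the two meet.

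Sending both sets to a common intermediate position is the pattern of Klee's trick for extending homeomorphisms~\cite{Klee}, and non-linear shears were used by Rosay and Rudin~\cite{RR} to rearrange discrete subsets of $\mathbb C^n$. Our choice of matrices is an instance of a familiar way of writing a matrix as a sum of two invertible ones; compare Henriksen~\cite{Hen}. No result of these papers is needed.

We can now deduce Theorem~\ref{thm:hyperplanes}. As in~\cite{DK} we compose with $G^{-1}$, but we do not treat the slabs separately.

\begin{proof}[Proof of Theorem~\ref{thm:hyperplanes}]
If (i) holds, then $T=1$ and $G=F$ satisfy (ii).

Assume (ii) and put $M:=M_1M_2$. By \eqref{eq:slabs} we have $f(\Z^d)\subseteq G(\R^d)$, so $h:=G^{-1}\circ\wt F$ is defined on $\Z^d\cup\mathcal H_T$. It is $M$-bilipschitz and fixes every point of $\mathcal H_T$. Each $x\in\Z^d$ is within $T/2$ of some $p\in\mathcal H_T$, and therefore
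\[
\norm{h(x)-x}\leq\norm{h(x)-h(p)}+\norm{p-x}\leq (M+1)T/2\leq MT.
\]
Theorem~\ref{thm:displacement}, with $s=1/M$ and $D=MT$, extends $h|_{\Z^d}$ to a mapping $H\colon\R^d\to\R^d$ with $\bilip(H)\leq10^7d^{5/2}(M^2T)^5$. Then $F:=G\circ H$ extends $f$, and $\bilip(F)\leq M_2\bilip(H)$ is the stated bound.
\end{proof}

Condition \eqref{eq:slabs} served only to ensure $f(\Z^d)\subseteq G(\R^d)$, so it may in fact be omitted from (ii). Indeed, $G(\R^d)$ is closed by completeness and open by Brouwer's invariance of domain, hence equal to $\R^d$.

\section{Notation}

We write $\N=\{1,2,\ldots\}$. The symbol $\norm{\cdot}$ stands for the Euclidean norm of a vector and for the operator norm of a linear mapping.

\paragraph{Sets.}
A set $A\subseteq\R^d$ is \emph{$r$-separated} if its distinct points are at distance at least $r$. It is an \emph{$R$-net} if every point of $\R^d$ is within distance $R$ of a point of $A$, and a \emph{separated net} if it has both properties for some $r,R>0$. In that case $R\geq r/2$, because a point at distance $r/2$ from one point of $A$ is at distance at least $r/2$ from all of them.

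\paragraph{Mappings.}
A mapping $f$ is \emph{$L$-bilipschitz}, where $L\geq 1$, if
\[
L^{-1}\norm{x-y}\leq\norm{f(x)-f(y)}\leq L\norm{x-y}
\]
for all $x,y$ in its domain. The least such $L$ is $\bilip(f)$. By \emph{rescaling} we mean replacing $f$ by $x\mapsto\lambda f(x/\lambda)$ for some $\lambda>0$. This preserves bilipschitz constants and extendability, and multiplies separation constants, net constants and displacements by $\lambda$.

\section{Small displacements and rounding.}\label{sec:small}

This section provides the only non-linear mappings of $\R^d$ that we need to construct. The first lemma is standard; we include its proof for completeness.

\begin{lemma}\label{lemma:small}
Let $X\subseteq\R^d$ be $s$-separated, and for each $x\in X$ let $w_x\in\R^d$ satisfy $\norm{w_x}\leq s/4$. Then there is a $2$-bilipschitz bijection $\Phi\colon\R^d\to\R^d$ with $\Phi(x)=x+w_x$ for all $x\in X$.
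\end{lemma}
\begin{proof}
Put
\[
w(p):=\sum_{x\in X}\max\Bigl\{0,\,1-\frac{2\norm{p-x}}{s}\Bigr\}\,w_x,\qquad \Phi(p):=p+w(p).
\]
The summands are $\frac12$-Lipschitz and vanish outside the pairwise disjoint open balls of radius $s/2$ centred at the points of $X$. In particular $w(x)=w_x$ for $x\in X$. Any segment splits into finitely many closed subsegments, on each of which $w$ equals one summand or zero, so $w$ is $\frac12$-Lipschitz. Hence
\[
\tfrac12\norm{p-q}\leq\norm{\Phi(p)-\Phi(q)}\leq\tfrac32\norm{p-q}\qquad\text{for all }p,q\in\R^d.
\]
Finally, for each $y\in\R^d$ the contraction $p\mapsto y-w(p)$ has a fixed point, which $\Phi$ maps to $y$.
\end{proof}

\begin{lemma}\label{lemma:round}
If $X\subseteq\R^d$ is $2\sqrt d$-separated, then there is a $2$-bilipschitz bijection $\Phi\colon\R^d\to\R^d$ with $\Phi(x)\in\Z^d$ and $\norm{\Phi(x)-x}\leq\sqrt d/2$ for all $x\in X$.
\end{lemma}
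\begin{proof}
Apply Lemma~\ref{lemma:small}, choosing $x+w_x$ to be a point of $\Z^d$ nearest to $x$.
\end{proof}

\section{From a separated net to the lattice.}\label{sec:nets}

Here we prove Theorem~\ref{thm:nets}. To extend $f$ from a net to a larger separated set, we attach to each image point a shrunken copy of the new points nearby.

\begin{lemma}\label{lemma:fill}
Let $A\subseteq Y\subseteq\R^d$, where $A$ is an $R$-net and $Y$ is $\delta$-separated. Then each $L$-bilipschitz $f\colon A\to\R^d$ has an $(8LR/\delta)$-bilipschitz extension $g\colon Y\to\R^d$.
\end{lemma}
\begin{proof}
Note that $R\geq\delta/2$. For $y\in Y$ choose $a_y\in A$ with $\norm{y-a_y}\leq R$, taking $a_y=y$ when $y\in A$. Define
\[
g(y):=f(a_y)+\varepsilon\,(y-a_y),\qquad\text{where }\varepsilon:=\frac{\delta}{4LR}\leq\frac12.
\]
Then $g$ extends $f$. Let $y,z\in Y$ be distinct. If $a_y=a_z$, then $\norm{g(y)-g(z)}=\varepsilon\norm{y-z}$, which is within the required bounds.

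If $a_y\neq a_z$, then $f(a_y)-f(a_z)$ has norm at least $\delta/L=4\varepsilon R$ and differs from $g(y)-g(z)$ by a vector of norm at most $2\varepsilon R$. Consequently
\[
\frac1{2L}\norm{a_y-a_z}\leq\norm{g(y)-g(z)}\leq 2L\norm{a_y-a_z}.
\]
The numbers $\norm{a_y-a_z}$ and $\norm{y-z}$ are both at least $\delta$ and differ by at most $2R$. Each is therefore at most $1+2R/\delta\leq4R/\delta$ times the other, and the bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nets}]
Statement (i) is a special case of (ii). Assume (i), let $A$ be an $r$-separated $R$-net and let $f\colon A\to\R^d$ have $\bilip(f)=L$. Rescaling leaves $R/r$ unchanged, so we may suppose that $r=2\sqrt d$.

Let $\Phi$ be given by Lemma~\ref{lemma:round} for $A$. The set $Y:=\Phi^{-1}(\Z^d)$ contains $A$ and is $\frac12$-separated, so Lemma~\ref{lemma:fill} extends $f$ to a $16LR$-bilipschitz mapping $g\colon Y\to\R^d$. Thus $g\circ\Phi^{-1}\colon\Z^d\to\R^d$ has bilipschitz constant at most $32LR=64\sqrt d\,LR/r$. By (i) it has a bilipschitz extension $G\colon\R^d\to\R^d$. Then $F:=G\circ\Phi$ extends $f$ and $\bilip(F)\leq2\bilip(G)$. This proves both (ii) and the quantitative assertion.
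\end{proof}

\section{Meeting in the middle with two shears.}\label{sec:shears}

It remains to prove Theorem~\ref{thm:displacement}. We begin with subsets of the lattice.

\begin{lemma}\label{lemma:shears}
Let $d\geq2$, $N\in\N$ and $X\subseteq\Z^d$. Let $h\colon X\to\Z^d$ be an injection with $\norm{h(x)-x}\leq N/4$ for all $x\in X$. Then $h$ extends to a $4(N+1)^5$-bilipschitz bijection $H\colon\R^d\to\R^d$.
\end{lemma}
\begin{proof}
Put $k:=\lfloor d/2\rfloor$ and define linear mappings $P,Q\colon\R^d\to\R^d$ by
\[
Px:=(x_{k+1},\ldots,x_d,0,\ldots,0),\qquad Qx:=(0,\ldots,0,x_1,\ldots,x_k).
\]
Their sum permutes the coordinates, so it is an isometry. Since $d\geq2$ we have $2k\leq d\leq3k$, which gives $Q^2=0$ and $P^3=0$. Hence the shears
\[
U:=I+NP,\qquad V:=I-NQ
\]
have inverses $U^{-1}=I-NP+N^2P^2$ and $V^{-1}=I+NQ$. All four matrices have integer entries, and $\norm U\norm{U^{-1}}\norm V\norm{V^{-1}}\leq(N+1)^5$.

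The difference $U-V=N(P+Q)$ is $N$ times an isometry. So for each $x\in X$ the vector $w_x:=(U-V)^{-1}(h(x)-x)$ satisfies
\[
\norm{w_x}\leq\tfrac14\qquad\text{and}\qquad x+Uw_x=h(x)+Vw_x.
\]
The points $U^{-1}x$, $x\in X$, are distinct points of $\Z^d$, and so are the points $V^{-1}h(x)$, $x\in X$. Lemma~\ref{lemma:small} with $s=1$ therefore gives $2$-bilipschitz bijections $\Phi,\Psi\colon\R^d\to\R^d$ such that
\[
\Phi(U^{-1}x)=U^{-1}x+w_x,\qquad \Psi(V^{-1}h(x))=V^{-1}h(x)+w_x\qquad\text{for all }x\in X.
\]
For these $x$ we obtain
\[
(U\circ\Phi\circ U^{-1})(x)=x+Uw_x=h(x)+Vw_x=(V\circ\Psi\circ V^{-1})(h(x)).
\]
Thus
\[
H:=V\circ\Psi^{-1}\circ V^{-1}\circ U\circ\Phi\circ U^{-1}
\]
extends $h$, and both $H$ and $H^{-1}$ are $4(N+1)^5$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:displacement}]
After rescaling we may suppose that $s=2\sqrt d$, so that $D\geq2\sqrt d>2$. Let $\Phi_1$ and $\Phi_2$ be given by Lemma~\ref{lemma:round} for $X$ and $h(X)$ respectively. The injection $\Phi_2\circ h\circ\Phi_1^{-1}$ maps $\Phi_1(X)\subseteq\Z^d$ into $\Z^d$ and moves each point by at most $D+\sqrt d\leq3D/2$. Let $H_0$ be its extension from Lemma~\ref{lemma:shears} with $N:=\lceil6D\rceil$, and note that $N+1\leq7D$. Then $H:=\Phi_2^{-1}\circ H_0\circ\Phi_1$ is a bijection of $\R^d$ extending $h$, and
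\[
\bilip(H)\leq16(7D)^5=16\bigl(14\sqrt d\,D/s\bigr)^5\leq10^7d^{5/2}(D/s)^5.\qedhere
\]
\end{proof}

\end{document}
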